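\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\FF}{\mathcal F}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Aut}{Aut}

\title[A short proof of Shokurov's toric criterion]
{A short proof of Shokurov's toric criterion\\
without the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a proper log canonical pair with nef anti-log-canonical divisor, the
sum of the coefficients of any part of the boundary is at most the
dimension plus the numerical rank of its components. If equality holds,
the variety is toric, hence rational. We give a short proof of this
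theorem on a single log resolution. The only substantial tool besides
resolution of singularities is Nadel vanishing.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field of characteristic zero. Let
$D=\sum_{i=1}^r d_iD_i$ be an effective $\R$-divisor on a normal proper
variety $X$, with distinct prime components $D_i$. As in \cite{Pr}, put
$\|D\|=\sum d_i$, and let $\sigma(X,D)$ be the rank of
$\langle D\rangle/\langle D\rangle^0$. Here $\langle D\rangle$ is the
free abelian group on the $D_i$, and $\langle D\rangle^0$ is the subgroup
of numerically trivial $\Q$-Cartier divisors.

\begin{theorem}\label{main}
Let $(X,G)$ be a proper log canonical pair of dimension $n$ with
$-(K_X+G)$ nef, and let $0\le D\le G$. Then
\[
\|D\|\le \sigma(X,D)+n .
\]
If equality holds, then $X$ is a toric variety whose toric boundary
contains $\down D$. In particular, $X$ is rational.
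\end{theorem}

We do not assume that $X$ is projective or $\Q$-factorial. The case
$K_X+G\equiv0$ gives the main theorem of Prokhorov's paper \cite{Pr} in
every dimension, without its conjectural hypotheses.

\subsection*{Previous results}
The statement was conjectured by Shokurov, who proved it for surfaces
\cite{Sh}. The local case with $\Q$-Cartier components and the case of
Picard number one go back to \cite[18.22--18.24]{Ko}. For
$K_X+G\equiv 0$, Prokhorov \cite{Pr} proved the inequality and the
rationality statement when $n\le3$, and in general assuming the log
minimal model program and an adjunction conjecture. McKernan announced
related results, with a sketch of proof, in \cite{McK}. Yao \cite{Yao}
treated smooth projective varieties with a reduced simple normal crossing
anticanonical divisor.

Theorem~\ref{main} was proved, in a stronger form, by Brown, McKernan,
Svaldi and Zong \cite{BMSZ}. It was extended to the relative setting by
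Moraga and Svaldi \cite{MS}. The proof in \cite{BMSZ} has four stages: it
constructs a projective dlt model; it reduces to a Mori dream space using
the minimal model program \cite{BCHM}; it applies theorems on the
singularities of Cox rings; and it concludes by a local argument based on
\cite[18.22]{Ko}.

Recently Zhu \cite[Theorem 1.6]{Zhu} gave another approach for projective
Calabi--Yau pairs (see also \cite{Zhu2}). It uses the quasi-Albanese map,
Kawamata's work \cite{Ka}, and subadditivity theorems. It counts only the
components of coefficient one, so it does not give Prokhorov's theorem.

\subsection*{What is new}
The proof is new; the statement is not. We use no minimal model program,
cone theorem, dlt model, Cox ring, adjunction, canonical bundle formula
or subadditivity theorem, and no induction on the dimension.

The idea is to round the coefficients. Order the $D_i$ by increasing
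degree. A greedy rule replaces each $d_i$ by a number
$\epsilon_i\in\{0,1\}$, with at most $\sigma(X,D)+n$ ones. We show that
this rounding does not lower the degree of any initial segment
$\sum_{i\le k}d_iD_i$. Summation by parts then gives
$\sum d_i\le\sum\epsilon_i$. In the case of equality, the components that
were rounded to one form the toric boundary.

Several ingredients have well-known sources. Lemma~\ref{pencil} is a
numerical form of weak positivity over $\PP^1$. Its proof combines the
argument of the Koll\'ar--Shokurov connectedness theorem \cite[17.4]{Ko}
with Viehweg's use of $\frac{m-1}{m}$ times a pluricanonical divisor
\cite{Vi}, in the spirit of Popa and Schnell \cite{PS}. Greedy choice
followed by summation by parts is familiar from matroid theory \cite{Ed}.
The last step, in which logarithmic vector fields are integrated to a
group action, is classical; compare \cite{Wi}.

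\subsection*{Tools}
The hypotheses and conclusions of Theorem~\ref{main} are invariant under
extension of algebraically closed fields, so we work over $\C$. A
\emph{resolution} of $X$ is a birational morphism onto $X$ from a smooth
projective variety. Resolutions exist by Chow's lemma and Hironaka's
theorem. Besides basic facts about divisors, Chern forms and algebraic
groups, we use the following three results. In the first two, $W$ is
smooth and projective of dimension $n$.

\begin{itemize}
\item \emph{Nadel vanishing} \cite[Theorem 9.4.8]{La}. Let $\Theta\ge0$
be a $\Q$-divisor with multiplier ideal $\JJ(\Theta)$, and let $M$ be an
integral divisor with $M-K_W-\Theta$ ample. Then
$H^1(W,\OO_W(M)\otimes\JJ(\Theta))=0$.
\item \emph{Siu's criterion} \cite[Theorem 2.2.15]{La}. If $F,V$ are nef
$\Q$-divisors with $F^n>n\,F^{n-1}\cdot V$, then $F-V$ is big.
\item For a proper variety $X$, the group $\Aut^0(X)$ is an algebraic
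group whose Lie algebra is the space of global derivations of $\OO_X$
\cite{MO}.
\end{itemize}

\section{Two lemmas}

Let $L\equiv L'$ be effective divisors with disjoint supports on a smooth
projective variety. No curve lies in both supports, so $L$ is nef.
Moreover $L^2\equiv L\cdot L'=0$.

\begin{lemma}\label{pencil}
Let $W$ be a smooth projective variety, $N$ a nef $\R$-divisor, and
$\Gamma$ an $\R$-divisor with simple normal crossing support and
coefficients in $[0,1]$. Let $L\equiv L'$ be effective integral divisors
whose supports are disjoint and contained in $\down\Gamma$. If
$K_W+\Gamma+N+tL$ is pseudoeffective for some integer $t>0$, then
$K_W+\Gamma+N$ is pseudoeffective.
\end{lemma}

\begin{proof}
Let $S,S'$ be the reduced supports of $L,L'$. Adding a small ample divisor
to $N$ makes $K_W+\Gamma+N+tL$ big, and bigness is an open condition.
Hence the class of $K_W+\Gamma+N$ is a limit of classes of $\Q$-divisors
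\[
P=K_W+S+S'+B+A
\]
such that $P+tL$ is big, $A$ is an ample $\Q$-divisor, and $B$ has simple
normal crossing support and rational coefficients in $[0,1)$. It suffices
to show that such a $P$ is pseudoeffective.

Fix an integer $m>0$ such that $mP$ is integral,
$|mP+mtL|\neq\varnothing$, and $mA-C$ is ample whenever $0\le C\le S+S'$.
Fix a rational $\delta>0$ with $\delta L\le S$ and $\delta L'\le S'$. For
$a,b\in\Q$ put
\[
M(a,b)=mP+\down{aL+bL'} .
\]
We claim that \emph{if $a+b\ge0$ and $|M(a,b)|\ne\varnothing$, then
$|M(a-\delta,b)|$ or $|M(a,b-\delta)|$ is nonempty.}

Write $M=M(a,b)$, choose $Z\in|M|$, and put
\[
\Theta=B+\tfrac{m-1}{m}Z,\qquad \FF=\OO_W(M)\otimes\JJ(\Theta).
\]
Since $\JJ(\Theta)\supseteq\JJ(B+Z)=\OO_W(-Z)$, we have $H^0(\FF)\neq0$.
With braces denoting the fractional part,
\[
(M-S-S')-K_W-\Theta\;\equiv\; A+\tfrac1m\down{aL+bL'}
\;\equiv\;\bigl(A-\tfrac1m\{aL+bL'\}\bigr)+\tfrac{a+b}{m}L .
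\]
This class is ample, so $H^1(\FF(-S-S'))=0$ by Nadel vanishing. As
$S\cap S'=\varnothing$, the sequence
\[
0\to\OO_W(-S-S')\to\OO_W(-S)\oplus\OO_W(-S')\to\OO_W\to0
\]
is exact and locally split. Tensoring it with $\FF$ shows that
$H^0(\FF(-S))\oplus H^0(\FF(-S'))$ maps onto $H^0(\FF)$. Thus $|M-S|$ or
$|M-S'|$ is nonempty. The claim follows, because $M-S\le M(a-\delta,b)$
and $M-S'\le M(a,b-\delta)$.

Start from $(a,b)=(mt,0)$ and apply the claim repeatedly. We reach a pair
with $a+b<0$ and $|M(a,b)|\neq\varnothing$. Then
$mP\equiv M(a,b)+\{aL+bL'\}-(a+b)L$ is pseudoeffective.
\end{proof}

We also need a notion of degree. If $X$ is projective with an ample
divisor $H$, then $\deg Z=Z\cdot H^{n-1}$ satisfies the next lemma, and
its proof can be skipped.

\begin{lemma}\label{degree}
Let $X$ be a normal proper variety of dimension $n\geq 1$, and let
$\pi\colon Y\to X$ be a resolution. There is a linear form $\deg$ on the
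Weil $\R$-divisors of $X$ that is positive on every prime divisor and
satisfies $\deg\pi_*F=0$ whenever $F\equiv0$ on $Y$.
\end{lemma}

\begin{proof}
In $N^1(Y)_\R$, let $\mathcal E$ be the span of the exceptional prime
divisors, and let $\mathcal C$ be the convex hull of all other prime
divisors. It suffices to show that $0$ is not in the closure of
$\mathcal C+\mathcal E$. Indeed, some linear form is then positive on this
convex set. It must vanish on $\mathcal E$, and we define $\deg$ by
applying it to strict transforms.

Fix an ample integral divisor $A$ on $Y$. Consider the divisors
$F=A+\frac1m\divi(g)$, with $m\geq 1$ and $g\in\C(X)^*$, whose
non-exceptional part $F'$ is effective. For each exceptional prime divisor
$E$, fix an affine open set $U_E\subset X$ meeting $\pi(E)$ and a nonzero
regular function $h_E$ on $U_E$ with $\divi(h_E)\ge\pi_*A$ there. Then
$gh_E^m$ is regular on $U_E$. So the coefficient of $E$ in $F$ is at least
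its coefficient in $A-\divi(h_E)$. Since $F\cdot A^{n-1}=A^n$, it follows
that $F'\cdot A^{n-1}<c$ for an integer $c>0$ independent of $F$.

Suppose that $0$ is in the closure of $\mathcal C+\mathcal E$. Then
$A-c(Z+E')$ is ample for some rational convex combination $Z$ of
non-exceptional prime divisors and some exceptional $\Q$-divisor $E'$. So
there is $F\sim_\Q A$ with $F\ge c(Z+E')$. This gives $F'\ge cZ$ and
$F'\cdot A^{n-1}\ge c$, a contradiction.
\end{proof}

\section{Proof of the inequality}

We may assume that $D\ne0$. Raising each $d_i$ to the coefficient of $D_i$
in $G$ does not change $\sigma=\sigma(X,D)$. So, for both parts of the
theorem, we may assume that $D_i$ has the same coefficient in $D$ and in
$G$.

Fix $\pi$ and $\deg$ as in Lemma~\ref{degree}, and put $w_i=\deg D_i$.
Number the components so that
\[
0<w_1\le w_2\le\dots\le w_r ,
\]
and so that, among components of equal degree, those with $d_i=1$ come
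first.

\subsection*{Step 1: rounding}
Let $J$ be the set of $i$ such that $D_i$ is not in the span of
$D_1,\dots,D_{i-1}$ in $(\langle D\rangle/\langle D\rangle^0)\otimes\Q$.
Then $|J|=\sigma$. For each $i\notin J$ there is a Cartier divisor
\begin{equation}\label{relation}
\Phi_i=m_iD_i+\sum_{j\in J,\ j<i}m_{ij}D_j\equiv0,\qquad m_i>0 .
\end{equation}
Choose a log resolution $\mu\colon W\to X$ of $(X,G)$ that factors through
$\pi$ and makes all the fractional ideals $\OO_X+\OO_X(\Phi_i)$
invertible. Near each point of $W$, one of $\pm\mu^*\Phi_i$ is then
effective. So
\[
\mu^*\Phi_i=L_i-L_i'
\]
with $L_i\equiv L_i'$ effective and with disjoint supports. Thus $L_i$ is
nef, $L_i^2\equiv0$, and $L_i$ contains the strict transform
$\widetilde D_i$ of $D_i$.

Call a set $Q$ of indices outside $J$ \emph{independent} if $|Q|\le n$ and
\[
A^{n-|Q|}\cdot\prod_{j\in Q}L_j>0
\]
for an ample divisor $A$ on $W$. Intersection numbers of nef classes are
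nonnegative, and a large multiple of $A$ minus any given class is nef.
Hence the choice of $A$ does not matter. For the same reason, if $Q$ is
not independent, then every product of $n$ nef classes containing the
factor $\prod_{j\in Q}L_j$ is zero.

Build an independent set $T$ greedily. Start with $T=\varnothing$, run
through the $i\notin J$ in increasing order, and add $i$ to $T$ whenever
the result is independent. Put $I=J\cup T$. Let $\epsilon_i=1$ for
$i\in I$ and $\epsilon_i=0$ otherwise. Then
\begin{equation}\label{count}
\sum_i\epsilon_i=\sigma+|T|\le\sigma+n .
\end{equation}

\subsection*{Step 2: degrees of initial segments}
We claim that
\begin{equation}\label{partial}
s_k:=\sum_{i\le k}(\epsilon_i-d_i)\,w_i\ge0\qquad\text{for } k=1,\dots,r .
\end{equation}

Let $\Gamma$ be the strict transform of $G$ plus the reduced exceptional
divisor of $\mu$, and let $N=-\mu^*(K_X+G)$. By hypothesis $N$ is nef.
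Since $(X,G)$ is log canonical, $K_W+\Gamma+N$ is effective and
$\mu$-exceptional. Fix $k$, let $T_k=\{j\in T: j\le k\}$ and $p=|T_k|$,
and put
\[
\Gamma_k=\Gamma+\sum_{i\le k}(\epsilon_i-d_i)\widetilde D_i,\qquad
H=\sum_{j\in T_k}L_j,\qquad
V=\sum_{i\le k,\ i\notin I}L_i .
\]
The coefficients of $\Gamma_k$ lie in $[0,1]$. By \eqref{relation},
$\down{\Gamma_k}$ contains the supports of $L_j$ and $L_j'$ for all
$j\in T_k$. Also $\Gamma_k+V\ge\Gamma$, so $K_W+\Gamma_k+N+V$ is
effective.

Let $A$ be any ample $\Q$-divisor on $W$. As a polynomial in $t$, the
number $(A+tH)^n$ has nonnegative coefficients. The coefficient of $t^p$
is positive, because $T_k$ is independent. On the other hand,
$(A+tH)^{n-1}\cdot V$ has no terms of degree $\ge p$. Indeed, a product of
at least $p$ of the divisors $L_j$, $j\in T_k$, either repeats a factor or
contains them all. In the first case it is numerically zero. In the second
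case it contributes zero because, by the greedy rule, $T_i\cup\{i\}$ is
not independent for any summand $L_i$ of $V$, and $T_i\subseteq T_k$.

By Siu's criterion, $A+tH-V$ is therefore big for a large integer $t$.
Adding the effective divisor $K_W+\Gamma_k+N+V$, we see that
\[
K_W+\Gamma_k+N+A+\sum_{j\in T_k}tL_j
\]
is big. Lemma~\ref{pencil} removes the terms $tL_j$ one at a time; at each
stage the nef divisor in the lemma is $N+A$ plus the other remaining
terms. Thus $K_W+\Gamma_k+N+A$ is pseudoeffective. Since $A$ was
arbitrary, $K_W+\Gamma_k+N$ is pseudoeffective.

Pushforward from $W$ to the smooth variety $Y$ preserves numerical
equivalence. So $\deg\circ\mu_*$ is a linear form on $N^1(W)_\R$, and it
is nonnegative on pseudoeffective classes. Its value on $K_W+\Gamma_k+N$
is $s_k$. This proves \eqref{partial}.

\subsection*{Step 3: summation by parts}
With $s_0=0$, we have
\begin{equation}\label{abel}
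\sum_{i=1}^r(\epsilon_i-d_i)
=\sum_{i=1}^r\frac{s_i-s_{i-1}}{w_i}
=\frac{s_r}{w_r}+\sum_{k=1}^{r-1}s_k\Bigl(\frac1{w_k}-\frac1{w_{k+1}}\Bigr)
\ge0 .
\end{equation}
Together with \eqref{count}, this gives $\|D\|\le\sigma+n$. \qed

\section{The case of equality}

Suppose that $\|D\|=\sigma+n$. Then $|T|=n$, and every term on the right
of \eqref{abel} vanishes. We show that $X$ is toric with boundary
$\Delta=\sum_{i\in I}D_i$.

First, $\down D\le\Delta$. Indeed, let $d_i=1$, and let $k$ be the number
of components of degree less than $w_i$. Then $s_k=0$. By our ordering,
$d_l=1$ and $w_l=w_i$ for $k<l\le i$. Hence
$0\le s_i=w_i\sum_{k<l\le i}(\epsilon_l-1)$, which forces $\epsilon_i=1$.

Next, $s_r=0$ means that $\deg\Delta=\deg D$. Therefore
\begin{equation}\label{negative}
\deg(K_X+\Delta)\le\deg(K_X+G)=-\deg\mu_*N\le0 .
\end{equation}

\subsection*{Step 4: a frame of logarithmic forms}
For $j\in T$, the numerically trivial line bundle $\OO_W(L_j-L_j')$ has a
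flat Hermitian metric, by the $\partial\bar\partial$-lemma. In a local
holomorphic frame of norm one, its canonical meromorphic section becomes a
function $u_j$ with divisor $L_j-L'_j$. This function is unique up to a
constant factor of modulus one. It is a holomorphic map to $\PP^1$,
because $L_j$ and $L_j'$ are disjoint. We thus obtain two global forms on
$W$: the logarithmic form $\eta_j=du_j/u_j$, which is algebraic by GAGA,
and the smooth pullback of the Fubini--Study form,
\[
\omega_j=\frac{\sqrt{-1}}{2\pi}\,
\frac{|u_j|^2}{(1+|u_j|^2)^2}\;\eta_j\wedge\bar\eta_j .
\]
The form $\omega_j$ represents $c_1(L_j)$: it is the Chern form of the
metric on $\OO_W(L_j)$ in which the canonical section has squared norm
$|u_j|^2/(1+|u_j|^2)$. Since $T$ is independent,
\[
\int_W\bigwedge_{j\in T}\omega_j=\prod_{j\in T}L_j>0,
\qquad\text{and so}\qquad\bigwedge_{j\in T}\eta_j\neq0 .
\]

Let $X^\circ\subset X$ be an open set, with complement of codimension at
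least two, over which $\mu$ is an isomorphism and $\Delta$ is smooth. By
\eqref{relation}, the $\eta_j$ are sections of
$\Omega^1_{X^\circ}(\log\Delta)$. The zeros of their wedge product define
an effective divisor linearly equivalent to $K_X+\Delta$. By
\eqref{negative}, this divisor is zero. Hence \emph{the $\eta_j$,
$j\in T$, form a frame of $\Omega^1_{X^\circ}(\log\Delta)$.}

In particular, any holomorphic $1$-form on $W$ equals $\sum c_j\eta_j$
with $c_j\in H^0(X^\circ,\OO)=\C$. By \eqref{relation}, its residue along
$D_j$ is $m_jc_j$ for $j\in T$, so all $c_j$ vanish. Thus
$H^0(W,\Omega_W^1)=0$, and numerically trivial line bundles on $W$ are
torsion. Choose an integer $\ell>0$ and $f_j\in\C(X)^*$ with
$\divi(f_j)=\ell\mu^*\Phi_j$ on $W$. The form $df_j/f_j-\ell\eta_j$ is
holomorphic, hence zero. So the $df_j/f_j$ also form a frame, and the
$f_j$ are $n$ algebraically independent units on $U=X\setminus\Delta$.

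\subsection*{Step 5: the torus action}
Let $(\theta_j)_{j\in T}$ be the frame of logarithmic vector fields on
$X^\circ$ dual to $(df_j/f_j)_{j\in T}$. Since $X$ is normal, each
$\theta_j$ extends to a derivation of $\OO_X$ preserving the ideal of
$\Delta$. We have $\theta_jf_j=f_j$, and $\theta_jf_l=0$ for $l\ne j$. So
for $z\in\C$, the automorphism $\exp(z\theta_j)\in\Aut^0(X)$ preserves
$\Delta$, multiplies $f_j$ by $e^z$, and fixes the other $f_l$.

Let $\mathbb T$ be the identity component of the closed subgroup of
$\Aut^0(X)$ whose elements preserve $\Delta$ and multiply each $f_j$ by a
constant. These constants define a homomorphism
$\chi\colon\mathbb T\to(\C^*)^n$, which we have just shown to be
surjective. Its kernel is finite, because $\C(X)$ is a finite extension of
$\C(f_j:j\in T)$. So $\mathbb T$ is a torus of dimension $n$.

The $f_j$ are units on $U$, so the stabilizer of every point of $U$ lies
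in $\ker\chi$. Every orbit in $U$ is therefore open, and $U$ is a single
orbit. As $\mathbb T$ is commutative and acts faithfully, it acts freely
on $U$. Hence $X$ is a toric variety with open orbit $U\cong(\C^*)^n$ and
boundary $\Delta\ge\down D$. In particular, $X$ is rational. This
completes the proof of Theorem~\ref{main}. \qed

\end{document}
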